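\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathsf{M}}

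\begin{document}

\title{Cohomology of twisted current algebras with integrable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong and Kumar conjectured a twisted form of Teleman's vanishing theorem for the cohomology of the positive part of an affine Lie algebra. They proved it for special automorphisms, other than triality, when the weights are small compared with the level. We prove the conjecture for every automorphism of finite order, and we compute the cohomology for arbitrary highest weights of the evaluation modules. Both results follow from a computation of the cohomology of the Lie algebra of equivariant maps from an affine curve to a simple Lie algebra, valid for any genus and any finite group. The main ingredient is a Borel--Weil--Bott theorem for torsors under a Bruhat--Tits group scheme which need not be generically split.
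\end{abstract}

\section{Introduction}

All Lie algebras, schemes and stacks are over $\bc$. Let $\fg$ be a simple Lie algebra with highest root $\theta$ and dual Coxeter number $\check h$. One route to the Verlinde formula passes through Lie algebra cohomology. The BGG resolution computes a certain Euler characteristic, and a vanishing theorem of Teleman \cite{Te1} identifies this Euler characteristic with the dimension of a space of conformal blocks on $\bp^1$ (cf.\ \cite[Chapter 4]{Ku2}). Teleman later extended his theorem to curves of any genus \cite{Te2}.

When a finite group acts both on $\fg$ and on the curve, there is a theory of twisted conformal blocks \cite{HK1}. Hong and Kumar \cite{HK2} derived Kac--Walton and Verlinde formulas for these spaces from a conjectural twisted version of Teleman's theorem \cite[Conjecture 5.6]{HK2}. A twisted Verlinde formula was also obtained, by categorical methods, in \cite{DM}.

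Let $\sigma$ be an automorphism of $\fg$ of order $m$, acting on $\bp^1$ as multiplication by $\exp(2\pi\mathrm{i}/m)$, and put $L^\pm(\fg,\sigma)=(t^{\pm1}\fg[t^{\pm1}])^\sigma$. Let $D_{c,\sigma}$ be the set of highest weights of the integrable modules $\sH_c(\lambda)$ of level $c$ of the twisted affine Lie algebra, written $D_c$ if $\sigma=1$. Let $\hat\sH_c(\lambda)$ be the direct product of the energy eigenspaces of $\sH_c(\lambda)$. Take points $z_0=0,z_1,\dots,z_s$ of $\bc$ in distinct $\sigma$-orbits, an irreducible $\fg^\sigma$-module $V(\mu_0)$, and irreducible $\fg$-modules $V(\mu_1),\dots,V(\mu_s)$, all finite dimensional. Denote the tensor product of the corresponding evaluation modules by $V(\vec\mu)_{\vec z}$. Our first result is the following (cf.\ Corollary \ref{cor:vanishing}).

\vskip1ex\noindent
{\bf Theorem A.} {\it Let $\sigma$ be any automorphism of finite order. If $\lambda\in D_{c,\sigma}$, $\mu_0\in D_{c,\sigma^{-1}}$ and $\mu_1,\dots,\mu_s\in D_c$, then}
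\[
H^q\bigl(L^+(\fg,\sigma),\hat\sH_c(\lambda)\otimes V(\vec\mu)_{\vec z}\bigr)^{\fg^\sigma}=0\qquad\text{\it for all }q\geq1 .
\]
\vskip1ex

The main theorem of \cite{HK3} gives this vanishing under three further hypotheses. The automorphism must be special (a diagram automorphism, or one of two automorphisms of order $4$ in type $A_{2n}$). The pair $(\fg,m)$ must differ from $(D_4,3)$. Finally, an inequality $d_{\vec\mu}<(c+2\check h)/m$ must hold, which forces $\langle\mu_j+2\rho,\theta\rangle<(c+2\check h)/m$ for $j\geq 1$. Theorem A removes all three. Its homological form proves \cite[Conjecture 5.6]{HK2}, so the results of \cite{HK2} which assume that conjecture become unconditional. In Theorem \ref{thm:kostant} we also allow arbitrary highest weights, and determine every cohomology group as a $\fg^\sigma$-module.

These results are the genus zero case of a general one. Let a finite group $\Gamma$ act on $\fg$, and act faithfully on a smooth connected projective curve $\Sigma$. Let $S=P\sqcup Z$, with $P\neq\emptyset$, be a finite set of points in distinct orbits which meets every ramified orbit. Attach integrable modules $\sH_c(\mu_p)$ to the points of $P$, and finite dimensional evaluation modules $V(\mu_p)$ with integral highest weights to the points of $Z$. Their tensor product $M$ is a module for $\fg_P=\fg[\Sigma\setminus\Gamma P]^\Gamma$. We prove the following (cf.\ Theorem \ref{thm:main}; the terminology is explained in Section \ref{sec:prelim}).

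\vskip1ex\noindent
{\bf Theorem B.} {\it If some $\mu_p$ is singular for the shifted action of the affine Weyl group, then $H^*(\fg_P,M^*)=0$. Otherwise, let $\vec\mu^+$ be the tuple obtained by moving each weight into the fundamental alcove, and let $\ell$ be the sum of the lengths of the Weyl group elements used. Then}
\[
H^q(\fg_P,M^*)\simeq H^{q-\ell}(\fg_P,\bc)\otimes\sV^\dagger(\vec\mu^+),
\]
{\it where $\sV^\dagger(\vec\mu^+)$ is the space of twisted conformal blocks.}
\vskip1ex

There is no condition on the genus or on the action of $\Gamma$ on $\fg$. In particular, $\Gamma$ need not preserve a Borel subalgebra.

We do not use the Nakano identity of \cite{Te1,HK3}. The plan of the proof comes from Teleman's later work in the untwisted case. A van Est spectral sequence relates the Lie algebra cohomology to the cohomology of a line bundle on a moduli stack, as in \cite{Te2}. The latter is controlled by Kodaira vanishing on the semistable locus, as in \cite{Te3}. The result we need about the stack is Theorem \ref{thm:bwb}, proved in Section \ref{sec:stack}. We realize the stack by equivariant bundles on a further cover of $\Sigma$, chosen according to the line bundle. We then add marked points until the non-stable locus has very large codimension. I know this last device from \cite{HS}; see also \cite{ZZ}.

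The closest earlier result on such stacks is due to Balaji and Pandey \cite{BP}. They transfer Teleman's theorem to parahoric stacks along Hecke correspondences with the stack of torsors under a semisimple group scheme. In particular, Theorem \ref{thm:bwb} is known when $\Gamma$ acts by inner automorphisms. At a point whose stabilizer acts by an outer automorphism there is no semisimple model of the group, and this is the case needed for the conjecture. The Picard group of the stack and the spaces of global sections were determined by Damiolini, Hong and Gao \cite{DH2}, and we use their description of the Picard group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted affine Lie algebras}\label{sec:KM}
Let $G$ be the simply connected group with Lie algebra $\fg$, and normalize the invariant form by $\langle\theta,\theta\rangle=2$. Let $\sigma$ be an automorphism of $\fg$ with $\sigma^m=1$, and set $\sigma(t)=\exp(-2\pi\mathrm{i}/m)\,t$. The Lie algebra $\hat L(\fg,\sigma)=\fg((t))^\sigma\oplus\bc C$ has $C$ central and
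\[
[x[f],y[g]]=[x,y][fg]+m^{-1}\langle x,y\rangle\Res_{t=0}(g\,df)\,C .
\]
We recall its structure from \cite[Chapter 8]{Ka} and \cite[\S2]{HK1}. There are a Cartan subalgebra $\ft$ of $\fg^\sigma$, and $sl_2$-triples $(x_i,y_i,[x_i,y_i])$ in $\fg$ and integers $s_i\geq0$ indexed by a finite set $I$, such that the elements $x_i[t^{s_i}]$, $y_i[t^{-s_i}]$ are Chevalley generators of an affine Kac--Moody algebra with completion $\hat L(\fg,\sigma)$. The $x_i$ with $s_i=0$ determine a Borel subalgebra of $\fg^\sigma$. Let $\beta_i\in\ft^*$ be the weight of $x_i$, and identify $\ft$ with $\ft^*$ by the form.

A \emph{weight} is a linear form $\Lambda=(\mu,c)$ on $\ft\oplus\bc C$, and $c=\Lambda(C)$ is its \emph{level}. The simple roots restrict to $\alpha_i=(\beta_i,0)$, and the simple coroots $\check\alpha_i$ satisfy
\begin{equation}\label{eq:coroot}
\Lambda(\check\alpha_i)=\langle x_i,y_i\rangle\Bigl(\langle\mu,\beta_i\rangle+\frac{c\,s_i}{m}\Bigr).
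\end{equation}
Here $\langle x_i,y_i\rangle$ is a positive integer. We call $\Lambda$ \emph{integral} if the numbers \eqref{eq:coroot} are integers, and \emph{dominant} if they are non-negative integers. The weight $\hat\rho$ with all $\hat\rho(\check\alpha_i)=1$ has level $\check h$. The affine Weyl group is generated by the simple reflections $r_i$, and its shifted action is $w*\Lambda=w(\Lambda+\hat\rho)-\hat\rho$.

Fix an integer $c\geq0$. We call $\mu\in\ft^*$ integral if $(\mu,c)$ is. The set $D_{c,\sigma}$ consists of those $\mu$ for which $(\mu,c)$ is dominant. An integral $\mu$ is \emph{singular} if $(\mu,c)+\hat\rho$ is fixed by a reflection, and \emph{regular} otherwise. In the regular case $(\mu,c)=w*(\mu^+,c)$ for a unique $w$ and a unique $\mu^+\in D_{c,\sigma}$, and we put $\ell(\mu)=\ell(w)$.

If $\mu$ is the highest weight of a finite dimensional irreducible $\fg^\sigma$-module $V(\mu)$, we write $V(\mu^*)$ for its dual. Then $\mu\in D_{c,\sigma}$ if and only if $\mu^*\in D_{c,\sigma^{-1}}$. For $m=1$, the highest weight of every finite dimensional irreducible $\fg$-module is integral.

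\subsection{Twisted conformal blocks}
Let $\Gamma$, $\Sigma$ and $S=P\sqcup Z$ be as in the Introduction, and put $X=\Sigma/\Gamma$. For $p\in S$ the stabilizer $\Gamma_p$ is cyclic, of order $m_p$ say. Choose a generator $\sigma_p$ and a local parameter $t$ at $p$ with $\sigma_p(t)=\exp(-2\pi\mathrm{i}/m_p)\,t$. The objects of \S\ref{sec:KM} attached to $(\sigma_p,m_p)$ will carry the index $p$.

A tuple $\vec\mu=(\mu_p)_{p\in S}$ of integral weights is \emph{admissible} if $\mu_p\in D_{c,\sigma_p}$ for $p\in P$, and $\mu_p$ is dominant for $\fg^{\Gamma_p}$ for $p\in Z$. For such a tuple set
\[
M_P(\vec\mu)=\bigotimes_{p\in P}\sH_c(\mu_p)\otimes\bigotimes_{p\in Z}V(\mu_p).
\]
By the residue theorem, $\fg_P=\fg[\Sigma\setminus\Gamma P]^\Gamma$ acts on this space, through Laurent expansion at the points of $P$ and evaluation at the points of $Z$. If $\mu_p\in D_{c,\sigma_p}$ for all $p\in S$, the space of \emph{twisted conformal blocks} is
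\[
\sV^\dagger(\vec\mu)=\bigl(M_S(\vec\mu)^*\bigr)^{\fg_S}.
\]
It is finite dimensional \cite[\S3]{HK1}. Here and below, the dual of a module is the full linear dual.

\subsection{Flag varieties and the moduli stack}
The fixed group of a finite order automorphism of $G$ is connected and reductive \cite[\S8]{St}. For $p\in S$, let $B_p$ be the Borel subgroup of $G^{\Gamma_p}$ chosen above. Its inverse image $\mathscr I_p\subset G[[t]]^{\Gamma_p}$ is an Iwahori subgroup. Put $\Fl_p=G((t))^{\Gamma_p}/\mathscr I_p$. This contains $G^{\Gamma_p}/B_p$, and a Schubert line $\bp^1_{p,i}$ for each $i\in I_p$. For the next theorem see \cite[\S\S9--10]{PR}, \cite[Chapter 8]{Ku1} and \cite[\S10]{HK1}.

\begin{theorem}\label{thm:flag}
The ind-scheme $\Fl_p$ is the increasing union of its Schubert varieties, which are reduced, irreducible and projective.

{\rm(a)} The line bundles on $\Fl_p$ are the bundles $\sL(\Lambda)$ with $\Lambda$ integral, where $\sL(\Lambda)$ has degree $\Lambda(\check\alpha_i)$ on $\bp^1_{p,i}$. The Lie algebra $\hat L(\fg,\sigma_p)$ acts on $\sL(\Lambda)$, with weight $-\Lambda$ on the fibre at the base point.

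{\rm(b)} Let $\Lambda=(\mu,c)$ be dominant. Then $H^0(\Fl_p,\sL(\Lambda))=\sH_c(\mu)^*$. On each Schubert variety $\sL(\Lambda)$ has no higher cohomology, and its sections extend to $\Fl_p$.
\end{theorem}

Let $\sG$ be the group scheme on $X$ of $\Gamma$-fixed points in the Weil restriction of $G\times\Sigma$. It is a parahoric Bruhat--Tits group scheme. Let $\sG'$ be obtained from $\sG$ by replacing $G[[t]]^{\Gamma_p}$ with $\mathscr I_p$ for each $p\in S$. The stack $\sB$ of $\sG'$-torsors on $X$ is a smooth algebraic stack with affine diagonal \cite{He}. Let $\Xi$ be the group ind-scheme
\[
\Xi(R)=G\bigl(R\otimes\bc[\Sigma\setminus\Gamma P]\bigr)^\Gamma ,
\]
whose Lie algebra is $\fg_P$, and put
\[
F_P=\prod_{p\in P}\Fl_p\times\prod_{p\in Z}G^{\Gamma_p}/B_p\ \subset\ F_S=\prod_{p\in S}\Fl_p .
\]
The ind-scheme $F_P$ classifies $\sG'$-torsors together with a trivialization of the induced $\sG$-torsor away from the image of $P$.

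\begin{theorem}\label{thm:stack}
{\rm(a)} The map $F_P\to\sB$ is an \'etale locally trivial $\Xi$-torsor.

{\rm(b)} The group $\Xi$ is connected.

{\rm(c)} Pull-back to $F_S$ identifies $\operatorname{Pic}(\sB)$ with the group of tuples $\vec\Lambda=(\Lambda_p)_{p\in S}$ of integral weights which all have the same level.
\end{theorem}

Part (a) is Heinloth's uniformization theorem \cite[Theorem 4]{He}, and part (b) is \cite[Theorem 9.5]{HK1}. Part (c) is contained in \cite{DH2}. Injectivity is proved in \S2.2 there, and the equality of the levels is due to Zhu \cite[Proposition 4.1]{Zh}. Surjectivity follows from \cite[Theorem 3]{He} and \cite[Theorem D]{DH2}, as explained in \cite[\S3.2]{DH2}, because $\sG'$ is of Iwahori type at every non-reductive fibre.

We write $\sL(\vec\Lambda)$ for the line bundle on $\sB$ given by (c), and $\sL(\vec\mu)$ when $\Lambda_p=(\mu_p,c)$. Its pull-backs are denoted by the same symbol. Part (a) also shows that $\sB$ is connected.

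\begin{lemma}\label{lem:sections}
{\rm(a)} If $\vec\mu$ is admissible, then $H^0(F_P,\sL(\vec\mu))\simeq M_P(\vec\mu)^*$ as $\fg_P$-modules, where $\fg_P$ acts on the left side through the $\Xi$-equivariant structure.

{\rm(b)} $\Xi$ is the increasing union of reduced affine schemes of finite type.
\end{lemma}

\begin{proof}
(a) The action of $\fg_S$ on $F_S$ lifts to $\sL(\vec\mu)$ in two ways. One comes from descent to $\sB$, and the other from Theorem \ref{thm:flag}(a) and the residue theorem. Their difference is a linear map $\fg_S\to H^0(F_S,\cO)=\bc$ vanishing on commutators. Now $\fg_S$ is the space of sections of a bundle of simple Lie algebras on an affine curve. The bracket is surjective on each fibre, so $\fg_S$ is perfect and the two lifts agree. Restrict them to $\fg_P\subset\fg_S$ and $F_P\subset F_S$. The assertion then follows from Theorem \ref{thm:flag}(b) and the Borel--Weil theorem for the groups $G^{\Gamma_p}$, $p\in Z$.

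(b) Choose a smooth map $T\to\sB$ from a nonempty affine variety over which $F_P$ has a section. Then $\Xi\times T\simeq F_P\times_\sB T$ is smooth over $F_P$. As $F_P$ is a union of reduced schemes of finite type, so is $\Xi\times T$. Hence the inclusion of any closed subscheme of finite type in $\Xi$ factors through a reduced scheme of finite type, and therefore through a reduced closed subscheme of $\Xi$.
\end{proof}

\section{Computation of the Lie algebra cohomology}

\subsection{Cohomology of line bundles}
For a tuple $\vec\mu$ of regular weights, put $\vec\mu^+=(\mu_p^+)_{p\in S}$ and $\ell(\vec\mu)=\sum_p\ell(\mu_p)$. The computation rests on the following theorem.

\begin{theorem}\label{thm:bwb}
Let $c\geq0$ and let $\vec\mu$ be any tuple of integral weights. If some $\mu_p$ is singular, then $H^*(\sB,\sL(\vec\mu))=0$. Otherwise $H^q(\sB,\sL(\vec\mu))=0$ for $q\neq\ell(\vec\mu)$, and
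\[
H^{\ell(\vec\mu)}(\sB,\sL(\vec\mu))\simeq H^0(\sB,\sL(\vec\mu^+)).
\]
\end{theorem}

We prove it in Section \ref{sec:stack}, which does not depend on the rest of this section.

\subsection{The de Rham complex of $\Xi$}
The next lemma and proposition adapt Teleman's van Est argument \cite{Te2}. Since $\Xi$ need not be a union of smooth varieties, we give the details.

Put $\Sigma^*=\Sigma\setminus\Gamma P$ and fix a faithful representation $U$ of $G\rtimes\Gamma$. Then $G$ is closed in $\End U$, so $\Xi$ is closed in the ind-affine space $A=(\End U\otimes\bc[\Sigma^*])^\Gamma$. Exhaust $A$ by finite dimensional subspaces $A_k$ and put $\Xi_k=\Xi\cap A_k$. Define $H_q(\Xi)=\varinjlim H_q(\Xi_k^{\rm an},\bc)$. For a vector space $W$, set
\[
\cO(\Xi,W)=\varprojlim_k\,\bigl(\cO(\Xi_k)\otimes W\bigr).
\]
This is a $\fg_P$-module through left translation.

\begin{lemma}\label{lem:derham}
There is an isomorphism $H^q(\fg_P,\cO(\Xi,W))\simeq\Hom(H_q(\Xi),W)$, natural in $W$. Right translation by any element of $\Xi(\bc)$ acts trivially on this space.
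\end{lemma}

\begin{proof}
For an ind-affine ind-scheme $Y=\varinjlim Y_k$, write $\Omega^\bullet(Y,W)=\varprojlim(\Omega^\bullet(Y_k)\otimes W)$.

Let $R=\cO(\Xi_k)$ and let $N$ be an $R$-module. By translation, the lifts of the tautological point of $\Xi(R)$ to $\Xi(R\oplus N)$ are identified with $\fg_P\otimes N$. By Yoneda's lemma, the pro-module $\{\Omega^1(\Xi_l)\otimes_{\cO(\Xi_l)}R\}_{l\geq k}$ is therefore isomorphic to $\{V^*\otimes R\}_V$, where $V$ runs over the finite dimensional subspaces of $\fg_P$. Taking exterior powers and limits gives
\[
\Omega^q(\Xi,W)=\Hom\bigl(\wedge^q\fg_P,\cO(\Xi,W)\bigr).
\]
By Cartan's formula, the de Rham differential becomes the Lie algebra differential.

Let $\hat A_k$ be the formal completion of $A_k$ along $\Xi_k$, and let $\hat A=\varinjlim\hat A_k$. Choose a $\Gamma$-stable complement $\mathfrak m$ of $\fg$ in $\End U$. The map $(g,x)\mapsto g(1+x)$ identifies the formal neighbourhood of $G\times0$ in $G\times\mathfrak m$ with that of $G$ in $\End U$, and it is $\Gamma$-equivariant. So for a finitely generated algebra $R$ with nilradical $\mathfrak n$, every element of $\hat A(R)$ is uniquely of the form
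\[
g(1+x),\qquad g\in\Xi(R),\quad x\in(\mathfrak m\otimes\mathfrak n\otimes\bc[\Sigma^*])^\Gamma .
\]
The map $\mathbb A^1\times\hat A\to\hat A$, $(a,g(1+x))\mapsto g(1+ax)$, is a deformation retraction onto $\Xi$. Pulling back forms and integrating over $a\in[0,1]$ gives a chain homotopy. Hence $\Omega^\bullet(\hat A,W)\to\Omega^\bullet(\Xi,W)$ is a quasi-isomorphism.

The complex $\Omega^\bullet(\hat A_k,\bc)$ computes $H^*(\Xi_k^{\rm an},\bc)$ by Hartshorne's comparison theorem \cite[Chapter IV, Theorem 1.1]{Ha}. Consider the natural map
\[
H^q(\Omega^\bullet(\hat A_k,\bc))\otimes W\longrightarrow H^q(\Omega^\bullet(\hat A_k,W)).
\]
It is bijective when $W$ is a field extension of $\bc$, since algebraic de Rham cohomology commutes with extension of the base field (cf.\ \cite[Chapter 3]{HM}). Every vector space is a direct summand of such a field, so the map is always bijective.

The restriction maps between the complexes $\Omega^\bullet(\hat A_k,W)$ are surjective. The spaces $H^q(\Xi_k^{\rm an},\bc)$ are finite dimensional, so the Mittag-Leffler condition holds. Thus
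\[
H^q(\Omega^\bullet(\hat A,W))=\varprojlim_k\bigl(H^q(\Xi_k^{\rm an},\bc)\otimes W\bigr)=\Hom(H_q(\Xi),W).
\]
Right translation by $g\in\Xi(\bc)$ extends linearly to $A$, so it is compatible with these identifications. By Theorem \ref{thm:stack}(b), $g$ is joined to $1$ by a path in some $\Xi_k$. Hence it acts trivially on $H_q(\Xi)$.
\end{proof}

\subsection{The van Est spectral sequence}

\begin{proposition}\label{prop:vanest}
For admissible $\vec\mu$ there is a first quadrant spectral sequence
\[
E_2^{a,q}=\Hom\bigl(H_q(\Xi),H^a(\sB,\sL(\vec\mu))\bigr)\ \Longrightarrow\ H^{a+q}\bigl(\fg_P,M_P(\vec\mu)^*\bigr).
\]
\end{proposition}

\begin{proof}
Write $F=F_P$, $\sL=\sL(\vec\mu)$ and $M=M_P(\vec\mu)$. Let $N_a\simeq\Xi^a\times F$ be the fibre product of $a+1$ copies of $F$ over $\sB$. Exhaust $F$ by varieties $F^{(k)}$, each the product of $\prod_{p\in Z}G^{\Gamma_p}/B_p$ with Schubert varieties in the $\Fl_p$, $p\in P$.

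By Theorem \ref{thm:flag}(b), the Borel--Weil--Bott theorem and the K\"unneth formula, $\sL$ has no higher cohomology on $\Xi_k^a\times F^{(k)}$. Moreover, the restriction maps between these spaces of sections are surjective. Hence $\sL$ has no higher cohomology on $N_a$, regarded as a sheaf on the big \'etale site. By Theorem \ref{thm:stack}(a) and descent, the \v Cech complex $C^a=H^0(N_a,\sL)$ computes $H^*(\sB,\sL)$.

Next let $D^a=H^0(\Xi^{a+1}\times F,\sL)$, with $\Xi$ acting diagonally from the left. Let $\partial_i$ be the map omitting the $i$-th copy of $\Xi$, for $0\leq i\leq a$. The alternating sums of the $\partial_i^*$ give a complex of $\fg_P$-modules
\[
0\to M^*\to D^0\to D^1\to\cdots,
\]
where we have used Lemma \ref{lem:sections}(a). It is exact, because inserting $1\in\Xi$ as first coordinate is a contracting homotopy. So the total cohomology of the double complex $\Hom(\wedge^q\fg_P,D^a)$ is $H^*(\fg_P,M^*)$.

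We compute the spectral sequence which begins with the Lie algebra differential. The map
\[
(g_0,\dots,g_a,f)\mapsto\bigl(g_0,\ (g_0^{-1}f,\dots,g_a^{-1}f)\bigr)
\]
identifies $\Xi^{a+1}\times F$ with $\Xi\times N_a$, where $\Xi$ now acts on the first factor only. Split the surjective inverse system defining $C^a$. This gives $C^a=\prod_nW_n$ and $D^a=\prod_n\cO(\Xi,W_n)$ for certain vector spaces $W_n$. By Lemma \ref{lem:derham},
\[
E_1^{a,q}=\Hom(H_q(\Xi),C^a).
\]
By naturality in $W$, this identification is compatible with pull-back along the face maps of $N_\bullet$ and with evaluation at points of $N_a$.

In the new coordinates, $\partial_i(g,n)=(g,\partial_in)$ for $i\geq1$. For $i=0$ we have $\partial_0(g,n)=(g\,u(n),\partial_0n)$, where $u:N_a\to\Xi$ is given by $g_0^{-1}g_1$. Over a $\bc$-point $n$ the extra factor is a right translation, which acts trivially on cohomology by Lemma \ref{lem:derham}. By Lemma \ref{lem:sections}(b), an element of $C^a$ is determined by its values at the $\bc$-points of $N_a$. Therefore $d_1$ is induced by the differential of $C^\bullet$, and $E_2$ is as stated.
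\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\vec\mu$ be admissible. If some $\mu_p$ is singular, then $H^*(\fg_P,M_P(\vec\mu)^*)=0$. Otherwise, for every $q$,
\[
H^q\bigl(\fg_P,M_P(\vec\mu)^*\bigr)\simeq H^{q-\ell(\vec\mu)}(\fg_P,\bc)\otimes\sV^\dagger(\vec\mu^+).
\]
Moreover, $H^q(\fg_P,\bc)\simeq H_q(\Xi)^*$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bwb}, the spectral sequence of Proposition \ref{prop:vanest} is zero in the singular case. In the regular case it has a single column, so
\[
H^q\bigl(\fg_P,M_P(\vec\mu)^*\bigr)\simeq\Hom\bigl(H_{q-\ell(\vec\mu)}(\Xi),H^0(\sB,\sL(\vec\mu^+))\bigr).
\]
Apply this with $P=S$, the tuple $\vec\mu^+$ and $q=0$. It gives $H^0(\sB,\sL(\vec\mu^+))=\sV^\dagger(\vec\mu^+)$, as in \cite[Theorem A]{DH2}, and this space is finite dimensional. Next apply it with $c=0$ and $\vec\mu=0$. Since $H^0(\sB,\cO)=\bc$, it gives $H^q(\fg_P,\bc)\simeq H_q(\Xi)^*$. The theorem follows.
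\end{proof}

\subsection{The positive part of a twisted affine Lie algebra}
Let $\sigma$ be any automorphism of finite order, and let $\Gamma=\langle\sigma\rangle$ act on $\Sigma=\bp^1$ as in the Introduction. Take $P=\{\infty\}$ and $Z=\{0,z_1,\dots,z_s\}$. Then $\sigma_0=\sigma$, $\sigma_\infty=\sigma^{-1}$ and
\[
\fg_P=\fg[t]^\sigma=\fg^\sigma\ltimes L^+,\qquad L^+=L^+(\fg,\sigma).
\]
We list weights in the order $\infty,0,z_1,\dots,z_s$.

For $\lambda\in D_{c,\sigma}$, the restricted dual of $\sH_c(\lambda)$ is an integrable lowest weight module of level $-c$. In the coordinate $t^{-1}$ it is the highest weight module $\sH_c(\lambda^*)_\infty$ attached to $\infty$. Thus $\hat\sH_c(\lambda)=(\sH_c(\lambda^*)_\infty)^*$.

\begin{theorem}\label{thm:kostant}
Let $\lambda\in D_{c,\sigma}$, let $\mu_1,\dots,\mu_s$ be arbitrary dominant integral weights of $\fg$, and put
\[
\mathscr K=\hat\sH_c(\lambda)\otimes V(\mu_1)_{z_1}\otimes\dots\otimes V(\mu_s)_{z_s}.
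\]
If some $\mu_j$ is singular, then $H^*(L^+,\mathscr K)=0$. Otherwise, as $\fg^\sigma$-modules,
\[
H^q(L^+,\mathscr K)\simeq\bigoplus_\nu V(\nu)\otimes\sV^\dagger\bigl(\lambda^*,\nu^+,(\mu_1^+)^*,\dots,(\mu_s^+)^*\bigr).
\]
The sum is over the finitely many $\fg^\sigma$-dominant, integral and regular weights $\nu$ with $\ell(\nu)=q-\sum_j\ell(\mu_j)$.
\end{theorem}

\begin{proof}
Put $M_1=\sH_c(\lambda^*)_\infty\otimes\bigotimes_jV(\mu_j^*)_{z_j}$. Then $H^q(L^+,\mathscr K)=H_q(L^+,M_1)^*$, and $H_q(L^+,M_1)$ is a direct sum of finite dimensional irreducible $\fg^\sigma$-modules. Let $b_q(\nu)$ be the multiplicity of $V(\nu)^*$ in it. With $M=M_1\otimes V(\nu)_0$, we have
\[
b_q(\nu)=\dim H_q(L^+,M)^{\fg^\sigma}.
\]

First suppose that $\nu$ is not integral. Every $\ft$-weight of a finite dimensional $\fg$-module is integral of level $0$, since $[x_i,y_i]$ belongs to an $sl_2$-triple. Every $\ft$-weight of $\sH_c(\lambda^*)_\infty$ is integral of level $-c$ for $\hat L(\fg,\sigma)$. So if the weight $0$ occurred in $\wedge^qL^+\otimes M$, then $(\nu,c)$ would be integral. Hence $b_q(\nu)=0$.

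Now let $\nu$ be integral, so that $M$ is of the form $M_P(\,\cdot\,)$ for an admissible tuple. The chain complex of $L^+$ with coefficients in $M$ consists of semisimple $\fg^\sigma$-modules, so it is equivariantly homotopy equivalent to its homology. The homology of $\fg^\sigma$ with coefficients in a nontrivial finite dimensional irreducible module is zero. Therefore
\begin{equation}\label{eq:HS}
H_*(\fg_P,M)\simeq H_*(\fg^\sigma,\bc)\otimes H_*(L^+,M)^{\fg^\sigma}.
\end{equation}
The substitutions $t\mapsto at$, $a\in[0,1]$, retract $\Xi$ onto the connected reductive group $G^\sigma$. Hence $H_*(\Xi)\simeq H_*(\fg^\sigma,\bc)$.

Compare the dual of \eqref{eq:HS} with Theorem \ref{thm:main}, and cancel the Poincar\'e polynomial of $\fg^\sigma$. Note that $\mu\mapsto\mu^*$ preserves regularity and length for weights of $\fg$, and commutes with $\mu\mapsto\mu^+$. We find that all $b_q(\nu)$ vanish if $\nu$ or some $\mu_j$ is singular, and that otherwise
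\[
\sum_qb_q(\nu)\,x^q=x^{\ell(\nu)+\sum_j\ell(\mu_j)}\dim\sV^\dagger\bigl(\lambda^*,\nu^+,(\mu_1^+)^*,\dots,(\mu_s^+)^*\bigr).
\]
For fixed $q$ only finitely many $\nu$ contribute. Dualizing gives the theorem.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $\lambda\in D_{c,\sigma}$, $\mu_0\in D_{c,\sigma^{-1}}$ and $\mu_1,\dots,\mu_s\in D_c$. Then, for all $q\geq1$,
\begin{gather*}
H^q\bigl(L^+(\fg,\sigma),\hat\sH_c(\lambda)\otimes V(\vec\mu)_{\vec z}\bigr)^{\fg^\sigma}=0,\\
H_q\bigl(L^-(\fg,\sigma),\sH_c(\lambda)\otimes V(\mu_0)_\infty\otimes V(\mu_1)_{z_1}\otimes\dots\otimes V(\mu_s)_{z_s}\bigr)^{\fg^\sigma}=0 .
\end{gather*}
In particular, \cite[Conjecture 5.6]{HK2} holds.
\end{corollary}

\begin{proof}
The dimension of the first space is the multiplicity of $V(\mu_0^*)$ in $H^q(L^+,\mathscr K)$. Since $\mu_0^*\in D_{c,\sigma}$ and $\mu_j\in D_c$, all the lengths in Theorem \ref{thm:kostant} are zero. So this multiplicity vanishes for $q\geq 1$. The substitution $t\mapsto t^{-1}$ turns the dual of the second space into a space of the first kind for $\sigma^{-1}$.
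\end{proof}

\begin{remark}
For $s=0$, Theorem \ref{thm:kostant} is the formula of Garland and Lepowsky \cite{GL}. The theorem also shows where the vanishing stops. If $\langle\mu_1,\theta\rangle=c+1$, then $\mu_1$ is singular and all cohomology is zero. Suppose instead that $\mu_1=\eta+\theta$ with $\eta\in D_c$ and $\langle\eta,\theta\rangle=c$, the other weights being as in Corollary \ref{cor:vanishing}. Then $\ell(\mu_1)=1$ and $\mu_1^+=\eta$. So the invariant part of $H^1$ is the space $\sV^\dagger(\lambda^*,\mu_0^*,\eta^*,\mu_2^*,\dots,\mu_s^*)$.
\end{remark}

\section{Line bundles on the moduli stack}\label{sec:stack}

This section proves Theorem \ref{thm:bwb}. We write $\Lambda_p=(\mu_p,c)$. The sum $\vec\Lambda+2\hat\rho$ means that $2\hat\rho$ is added at every point of $S$.

\subsection{Fibrations in projective lines}
Fix $p\in S$ and $i\in I_p$. Enlarging $\mathscr I_p$ to the $i$-th minimal parahoric subgroup gives a $\bp^1$-bundle $\varpi:\sB\to\sB_{p,i}$ over another smooth stack. The line $\bp^1_{p,i}\subset F_S$ is a fibre of $\varpi$. By Theorems \ref{thm:flag}(a) and \ref{thm:stack}(c), the relative canonical bundle $\omega_\varpi$ has weight $-\alpha_i$ at $p$ and weight $0$ at the other points.

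\begin{lemma}\label{lem:demazure}
{\rm(a)} The canonical bundle $\omega_\sB$, that is, the determinant of the cotangent complex, is $\sL(-2\hat\rho)$.

{\rm(b)} If $\Lambda_p(\check\alpha_i)=-1$, then $H^*(\sB,\sL(\vec\Lambda))=0$.

{\rm(c)} Suppose $\Lambda_p(\check\alpha_i)\geq0$, and let $\vec\Lambda'$ be obtained by replacing $\Lambda_p$ with $r_i*\Lambda_p$. Then $H^q(\sB,\sL(\vec\Lambda))\simeq H^{q+1}(\sB,\sL(\vec\Lambda'))$ for all $q\in\bz$.
\end{lemma}

\begin{proof}
Since $\omega_\sB=\varpi^*\omega_{\sB_{p,i}}\otimes\omega_\varpi$, its degree on every line $\bp^1_{p,i}$ is $-2$. This proves (a). In case (b), all direct images under $\varpi$ vanish.

Part (c) is Demazure's argument \cite{De}. Let $\sL=\sL(\vec\Lambda)$ and $n=\Lambda_p(\check\alpha_i)$, so that $\sL(\vec\Lambda')=\sL\otimes\omega_\varpi^{n+1}$. For a line bundle of relative degree $n\geq0$ on a $\bp^1$-bundle, there is a canonical isomorphism $\varpi_*\sL\simeq R^1\varpi_*(\sL\otimes\omega_\varpi^{n+1})$. The other direct images of these two bundles vanish. Now use the Leray spectral sequence.
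\end{proof}

\subsection{An auxiliary cover}\label{sec:cover}
\emph{In \S\S\ref{sec:cover}--\ref{sec:ss} we assume that every $\Lambda_p$ is dominant and that $|S|\geq5$.} Put $c'=c+2\check h$, and define $\xi_p\in\ft_p$ by
\[
\Lambda_p+2\hat\rho=(c'\xi_p,c').
\]
By \eqref{eq:coroot}, for every $i\in I_p$,
\begin{equation}\label{eq:alcove}
\langle x_i,y_i\rangle\Bigl(\beta_i(\xi_p)+\frac{s_i}{m_p}\Bigr)=\frac{\Lambda_p(\check\alpha_i)+2}{c'}>0 .
\end{equation}
In particular $\xi_p$ is rational. Choose an integer $e\geq2$, divisible by all the $m_p$, such that each $\chi_p=e\xi_p$ is a cocharacter of the torus with Lie algebra $\ft_p$.

Let $X^\circ$ be the complement of the image of $S$ in $X$. A small loop around any puncture has order $e$ in $H_1(X^\circ,\bz/e)$. Let $\Sigma'$ be a connected component of the normalized fibre product of $\Sigma$ with the corresponding abelian cover of $X$. Then $\pi':\Sigma'\to X$ is Galois, and its group $\Gamma'$ acts on $G$ through $\Gamma$. It has ramification index $e$ over the image of $S$ and is unramified elsewhere. By the Hurwitz formula, $\Sigma'$ has genus at least $2$.

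For $p\in S$, choose a point $p'\in\Sigma'$ above $p$ and a local parameter $u$ at $p'$ with $u^{e/m_p}=t$. Let $\gamma_p$ be the generator of $\Gamma'_{p'}$ with $\gamma_p(u)=\exp(-2\pi\mathrm{i}/e)\,u$. It maps to $\sigma_p$.

A \emph{$(\Gamma',G)$-bundle} is a principal $G$-bundle on $\Sigma'$ with a lift of the $\Gamma'$-action satisfying $\gamma(xg)=\gamma(x)\gamma(g)$. The coset $u^{-\chi_p}G[[u]]$ is fixed by $\gamma_p$. Modifying the trivial bundle by this coset at $p'$, and by its translates along the orbit of $p'$, for all $p\in S$, therefore gives a $(\Gamma',G)$-bundle $E_0$. The element $\gamma_p$ acts on the fibre $(\ad E_0)_{p'}\simeq\fg$ by
\begin{equation}\label{eq:type}
\exp(2\pi\mathrm{i}\ad\xi_p)\circ\sigma_p .
\end{equation}

The equivariant automorphisms of $E_0$ on the formal disc at $p'$ form the group
\[
G((t))^{\Gamma_p}\cap u^{-\chi_p}G[[u]]u^{\chi_p}.
\]
It is an extension of the fixed group of \eqref{eq:type} in $G$ by a pro-unipotent group, so it is connected. If $x\in\fg$ has $\ft_p$-weight $\beta$, conjugation by $u^{\chi_p}$ sends $x[t^j]$ to $x[u^{e(\beta(\xi_p)+j/m_p)}]$. By \eqref{eq:alcove}, the exponent is positive for positive affine roots and negative for negative ones. Hence this group has the same Lie algebra as $\mathscr I_p$, and so equals $\mathscr I_p$.

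Thus $\sG'$ is the group scheme of equivariant automorphisms of $E_0$. It follows that $\sB$ is the stack of $(\Gamma',G)$-bundles which are isomorphic to $E_0$ \'etale locally on $X$. This is an open and closed substack of the stack of all $(\Gamma',G)$-bundles, since the conjugacy classes of the actions of the stabilizers on the fibres determine the local type and are constant in connected families (cf.\ \cite{BS,DH1}). Forgetting the equivariant structure gives a map
\[
f:\sB\longrightarrow\Bun_G(\Sigma').
\]

Let $\Theta$ be the line bundle on $\Bun_G(\Sigma')$ with fibre $\det R\Gamma(\Sigma',\ad E)^{-1}$ at $E$. Its pull-back to the affine Grassmannian at any point of $\Sigma'$ is the $2\check h$-th power of the basic line bundle \cite{LS}, \cite[Chapter 8]{Ku2}.

\begin{lemma}\label{lem:theta}
We have $f^*\Theta^{c'}\simeq\sL(\vec\Lambda+2\hat\rho)^{2\check h|\Gamma'|}$.
\end{lemma}

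\begin{proof}
By Theorem \ref{thm:stack}(c), it suffices to compare degrees on each line $\bp^1_{p,i}$. The map from this line to $\Bun_G(\Sigma')$ factors through the product of the affine Grassmannians at the $|\Gamma'|/e$ points of the orbit of $p'$. All factors contribute the same degree.

At $p'$, translate by $u^{\chi_p}$. The line becomes the orbit of the base point under the group $SL_2$ with root vectors $x_i[u^{n_i}]$ and $y_i[u^{-n_i}]$, where $n_i=e(\beta_i(\xi_p)+s_i/m_p)>0$. In the untwisted affine Lie algebra,
\[
\bigl[x_i[u^{n_i}],y_i[u^{-n_i}]\bigr]=[x_i,y_i]+n_i\langle x_i,y_i\rangle C .
\]
So the vacuum vector of level one is a highest weight vector for this $SL_2$, of weight $n_i\langle x_i,y_i\rangle$. This number is the degree of the basic line bundle on the orbit. By \eqref{eq:alcove}, the degree of $f^*\Theta$ on $\bp^1_{p,i}$ is
\[
2\check h\cdot\frac{|\Gamma'|}{e}\cdot n_i\langle x_i,y_i\rangle=\frac{2\check h|\Gamma'|}{c'}\bigl(\Lambda_p(\check\alpha_i)+2\bigr).\qedhere
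\]
\end{proof}

\subsection{A codimension estimate}

\begin{definition}
A point $E$ of $\sB$ is \emph{defective} if $\ad E$ contains a $\Gamma'$-stable subbundle $\fp$ with $\deg\fp\geq0$ whose fibres are proper parabolic subalgebras.
\end{definition}

If $\Gamma_p$ is trivial and $\mu_p=0$, then $\xi_p$ equals $\xi=2\rho/c'$, where $\rho$ is the half sum of the positive roots of $\fg$. For a positive root $\alpha$ we have $0<\alpha(\xi)\leq(2\check h-2)/c'<1$. Therefore
\[
\delta=\min_{\alpha>0}\ \min\{\alpha(\xi),1-\alpha(\xi)\}
\]
is positive. It depends only on $\fg$ and $c$.

\begin{proposition}\label{prop:codim}
Suppose that $S$ contains $n$ points $p$ with $\Gamma_p$ trivial and $\mu_p=0$. Let $T\to\sB$ be a smooth map from a variety. Then any closed subvariety of $T$ consisting of defective points has codimension at least $n\delta-\dim\fg$.
\end{proposition}

\begin{proof}
Let $(E,\fp)$ be as in the definition. Put $Q=\ad E/\fp$ and $Q_0=(\pi'_*Q)^{\Gamma'}$. Write the eigenvalues of $\gamma_p$ on $Q_{p'}$ as $\exp(2\pi\mathrm{i}\,a_{p,j}/e)$, with $0\leq a_{p,j}<e$. The inclusion $\pi'^*Q_0\subset Q$ has colength $\sum_ja_{p,j}$ at each point of the orbit of $p'$. Hence
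\[
\deg Q_0=\frac{\deg Q}{|\Gamma'|}-\sum_{p\in S}\sum_j\frac{a_{p,j}}{e}.
\]
Here $\deg Q=-\deg\fp\leq0$.

Let $p$ be one of the $n$ given points. By \eqref{eq:type}, $\gamma_p$ acts on $(\ad E)_{p'}$ through a regular semisimple element of $G$ conjugate to $\exp(2\pi\mathrm{i}\xi)$. A parabolic subgroup normalized by this element contains it, and hence contains the unique maximal torus through it. So every eigenvalue on $Q_{p'}$ is $\exp(2\pi\mathrm{i}\,\alpha(\xi))$ for some root $\alpha$. As $Q\neq0$, we get $\sum_ja_{p,j}/e\geq\delta$. By Riemann--Roch on $X$,
\begin{equation}\label{eq:RR}
\chi(X,Q_0)\leq\dim\fg-n\delta .
\end{equation}

Let $\mathscr Z$ be the stack of all pairs $(E,\fp)$. At such a pair, the infinitesimal automorphisms are $H^0(\Sigma',\fp)^{\Gamma'}$ and the first order deformations are $H^1(\Sigma',\fp)^{\Gamma'}$. So the dimension of $\mathscr Z$ there is at most $h^1-h^0$ of the bundle $(\pi'_*\fp)^{\Gamma'}$. The dimension of $\sB$ equals $h^1-h^0$ of $(\pi'_*\ad E)^{\Gamma'}$. By \eqref{eq:RR},
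\[
\dim\sB-\dim_{(E,\fp)}\mathscr Z\geq-\chi(X,Q_0)\geq n\delta-\dim\fg .
\]
The fibre product $\mathscr Z\times_\sB T$ is locally closed in a relative Hilbert scheme, so it is a countable union of schemes of finite type. The defective points of $T$ are therefore covered by countably many constructible sets of codimension at least $n\delta-\dim\fg$. Since $\bc$ is uncountable, the proposition follows.
\end{proof}

\subsection{The semistable locus}\label{sec:ss}
We use the following facts about $G$-bundles on $\Sigma'$ (cf.\ \cite{Ra,Fa}, \cite[Chapters 6--8]{Ku2}). A bundle $E$ is semistable if and only if the vector bundle $\ad E$ is. The open substack $\Bun_G^{ss}(\Sigma')$ is of finite type and has a projective good moduli space $\sM_G$, in the sense of \cite{Al}. A positive power of $\Theta$ descends to an ample line bundle on $\sM_G$.

We also need Luna's finiteness theorem \cite{Lu}. If a reductive group $H$ acts on an affine variety $R$ and $\Delta\subset H$ is a reductive subgroup, then $R^\Delta/\!/N_H(\Delta)\to R/\!/H$ is finite. The groups need not be connected.

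Put $\sB^{ss}=f^{-1}(\Bun_G^{ss}(\Sigma'))$. For a reductive group acting on a variety with a good quotient, a point is called \emph{stable} if its orbit is closed and its stabilizer is finite.

\begin{proposition}\label{prop:git}
{\rm(a)} Every point of $\sB\setminus\sB^{ss}$ is defective.

{\rm(b)} Suppose $\sB^{ss}\neq\emptyset$. Then $\sB^{ss}=[Y/K]$, where $K$ is a connected reductive group and $Y$ is a smooth variety with a projective good quotient $\sM$. A positive power of $f^*\Theta$ descends to an ample line bundle on $\sM$.

{\rm(c)} Every point of $Y$ which is not stable is defective.
\end{proposition}

\begin{proof}
(a) If $\ad E$ is not semistable, the part of slope $\geq0$ in its Harder--Narasimhan filtration is a bundle of proper parabolic subalgebras of positive degree \cite[\S10]{AB}. It is $\Gamma'$-stable by uniqueness of the filtration.

(b) Let $U$ be a faithful representation of $G\rtimes\Gamma$. Let $\cO(1)$ be the pull-back to $\Sigma'$ of a line bundle on $X$ of large degree. We choose it so that $E(U)(1)$ is globally generated and has no $H^1$ for every semistable $E$. Put $r=h^0(E(U)(1))$, and let $R$ classify semistable bundles $E$ with a basis of $H^0(E(U)(1))$.

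Then $R$ is a $GL_r$-torsor over $\Bun_G^{ss}(\Sigma')$. Its objects have no automorphisms, so it is a smooth algebraic space. The map $R\to\sM_G$ is cohomologically affine, hence affine by Serre's criterion \cite[Proposition 3.3]{Al}. Thus $R$ is a smooth variety with good quotient $\sM_G$.

An element $\gamma\in\Gamma'$ acts on $G$-bundles by push-forward along $\gamma$, followed by twisting with the automorphism $\gamma$ of $G$. Since $U$ is a $G\rtimes\Gamma$-module and $\cO(1)$ is equivariant, this lifts to an action of $\Gamma'$ on $R$ commuting with $GL_r$.

For $E\in\sB^{ss}$, the group $\Gamma'$ acts on $H^0(E(U)(1))$. As $\sB^{ss}$ is connected, this representation is isomorphic to a fixed one, $\varrho:\Gamma'\to GL_r$. Let $\Delta\subset GL_r\times\Gamma'$ be the graph of $\varrho$. Let $K\subset GL_r$ be the centralizer of $\varrho$, which is a product of general linear groups.

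An equivariant bundle, together with a basis in which $\Gamma'$ acts by $\varrho$, gives a point of $R^\Delta$. Conversely, since objects of $R$ have no automorphisms, a family of points of $R^\Delta$ has a unique equivariant structure inducing $\varrho$. So $[R^\Delta/K]$ is the stack of semistable $(\Gamma',G)$-bundles with representation isomorphic to $\varrho$. It contains $\sB^{ss}$ as an open and closed substack. Hence $\sB^{ss}=[Y/K]$ for a connected component $Y$ of the smooth scheme $R^\Delta$.

The map $Y\to\sM_G$ is affine and $K$-invariant, so $Y$ has a good quotient $\sM$, affine over $\sM_G$. The normalizer of $\Delta$ in $GL_r\times\Gamma'$ meets $GL_r$ in $K$, so it contains $K$ with finite index. Cover $\sM_G$ by $\Gamma'$-stable affine open sets, and apply Luna's theorem to their inverse images in $R$. This shows that $\sM\to\sM_G/\Gamma'$ is finite. Hence $\sM\to\sM_G$ is finite, and (b) follows.

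(c) Let $y\in Y$ be a non-stable point, corresponding to $E$. By the Hilbert--Mumford criterion there is a nontrivial one-parameter subgroup $\eta$ of $K$ such that $\lim_{a\to0}\eta(a)y$ exists in $Y$. This gives a $\mathbb G_m$-equivariant family of semistable $(\Gamma',G)$-bundles over $\mathbb A^1$, with fibre $E$ at $1$. The group $\mathbb G_m$ acts nontrivially on the fibre $E'$ at $0$.

By the Rees construction, $\ad E$ acquires a $\Gamma'$-stable filtration by subbundles whose associated graded is $\ad E'$, graded by $\mathbb G_m$. On each fibre this is the filtration of $\fg$ defined by a nontrivial cocharacter of $G$. So the step $\fp$ of index $0$ is a bundle of proper parabolic subalgebras. Since $\ad E'$ is semistable of degree $0$, each of its graded pieces has degree $0$. Thus $\deg\fp=0$, and $E$ is defective.
\end{proof}

\subsection{Kodaira vanishing for a quotient}
The following lemma is a standard consequence of results of Boutot and Knop; compare \cite{Te3}. We include a proof because $\mathscr A$ itself need not descend to the quotient.

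\begin{lemma}\label{lem:kodaira}
Let a connected reductive group $K$ act on a smooth variety $Y$ with a projective good quotient $\pi:Y\to\sM$. Assume that the non-stable locus has codimension at least $2$. Let $\mathscr A$ be an equivariant line bundle, a positive power of which descends to an ample line bundle on $\sM$. Then $H^q(Y,\omega_Y\otimes\mathscr A)^K=0$ for $q\geq1$.
\end{lemma}

\begin{proof}
Write $\mathscr A^N=\pi^*\mathscr D$ with $\mathscr D$ very ample, and let $d=\dim\sM$. General sections $v_0,\dots,v_d$ of $\mathscr D$ have no common zero. By Bertini's theorem, the divisors of the $\pi^*v_j$ are smooth and meet transversally.

Let $Y_1$ be the subscheme of the total space of $\mathscr A^{\oplus(d+1)}$ defined by $w_j^N=\pi^*v_j$ for $0\leq j\leq d$. It is smooth, and $\phi:Y_1\to Y$ is finite, flat and equivariant. By duality, $\omega_Y$ is an equivariant direct summand of $\phi_*\omega_{Y_1}$. So it suffices to treat $\omega_{Y_1}\otimes\phi^*\mathscr A$.

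The good quotient $\pi_1:Y_1\to\sM_1$ exists, and $\sM_1$ is finite over $\sM$. The invariant sections $w_j$ generate $\phi^*\mathscr A$. Hence $\phi^*\mathscr A=\pi_1^*\mathscr D_1$ for a line bundle $\mathscr D_1$ on $\sM_1$. This bundle is ample, because $\mathscr D_1^N$ is the pull-back of $\mathscr D$. Points lying over stable points are stable, so the non-stable locus of $Y_1$ has codimension at least $2$.

We claim that $(\pi_{1*}\omega_{Y_1})^K\simeq\omega_{\sM_1}$ (cf.\ \cite{Kn}). The group $K$ acts trivially on the top exterior power of its Lie algebra. Over the stable locus, contraction with a generator of this line identifies invariant top forms with top forms on the quotient stack. By the slice theorem, this stack is \'etale locally $[V/\Phi]$, with $V$ smooth and $\Phi$ finite. The $\Phi$-invariant top forms on $V$ are exactly the sections of $\omega_{V/\Phi}$. This proves the claim over the stable locus.

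The complement of the stable locus in the normal variety $\sM_1$ contains no divisor. Indeed, such a divisor is generically Cartier, so its inverse image would contain a divisor of non-stable points of $Y_1$. Both sheaves are therefore determined by their restrictions to the stable locus, and the claim follows.

Consequently $H^q(Y_1,\omega_{Y_1}\otimes\phi^*\mathscr A)^K=H^q(\sM_1,\omega_{\sM_1}\otimes\mathscr D_1)$. By Boutot's theorem \cite{Bo}, $\sM_1$ has rational singularities. So the last group can be computed on a resolution of singularities. There it vanishes for $q\geq1$ by the Kawamata--Viehweg theorem, since the pull-back of $\mathscr D_1$ is nef and big.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bwb}}
Suppose first that every $\Lambda_p$ is dominant, and fix $q\geq1$. Choose $n\geq5$ with
\[
n\delta-\dim\fg\geq q+2 .
\]
Enlarge $S$ by $n$ unramified points in new, distinct orbits. The new stack is a $(G/B)^n$-bundle over the old one, where $B$ is a Borel subgroup of $G$. So pulling back $\sL(\vec\Lambda)$ does not change its cohomology. The pull-back has the same weights at the old points. At each new point it is trivial on $G/B$, and it has level $c$ by Theorem \ref{thm:stack}(c). So its weight there is $(0,c)$.

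We may therefore assume that $S$ contains $n$ unramified points with $\mu_p=0$. Apply the constructions of \S\S\ref{sec:cover}--\ref{sec:ss} to this set $S$.

By Propositions \ref{prop:codim} and \ref{prop:git}(a), the complement of $\sB^{ss}$ has codimension at least $q+2$. Since $\sB$ is smooth, the local cohomology of a line bundle along this complement vanishes in degrees $\leq q+1$. Hence
\[
H^q(\sB,\sL(\vec\Lambda))\simeq H^q(\sB^{ss},\sL(\vec\Lambda)).
\]
Write $\sB^{ss}=[Y/K]$ as in Proposition \ref{prop:git}(b), and put $\mathscr A=\sL(\vec\Lambda+2\hat\rho)$. By Lemma \ref{lem:demazure}(a), $\sL(\vec\Lambda)=\omega_\sB\otimes\mathscr A$. As $K$ is connected and reductive, $\omega_\sB$ pulls back to $\omega_Y$ equivariantly. So the group above equals $H^q(Y,\omega_Y\otimes\mathscr A)^K$.

By Lemma \ref{lem:theta} and Proposition \ref{prop:git}(b), a positive power of $\mathscr A$ descends to an ample line bundle on $\sM$. By Propositions \ref{prop:codim} and \ref{prop:git}(c), the non-stable locus of $Y$ has codimension at least $2$. Lemma \ref{lem:kodaira} now gives $H^q(\sB,\sL(\vec\Lambda))=0$. This proves the theorem for dominant weights.

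Now let $\vec\Lambda$ be arbitrary. Whenever $\Lambda_p(\check\alpha_i)\leq-2$, replace $\Lambda_p$ with $r_i*\Lambda_p$. By Lemma \ref{lem:demazure}(c), this lowers the cohomological degree by one and otherwise leaves the cohomology unchanged. Since $\Lambda_p+\hat\rho$ has positive level, the process stops after finitely many steps, and then all $\Lambda_p(\check\alpha_i)\geq-1$.

If some $\mu_p$ is singular, one of these numbers equals $-1$, and all cohomology vanishes by Lemma \ref{lem:demazure}(b). Otherwise we reach $\vec\mu^+$ after exactly $\ell(\vec\mu)$ steps, and the dominant case completes the proof. \qed

\end{document}
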